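\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\up}[1]{\lfloor #1\rfloor}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\dom}{dom}

\title{The update operation and algebras of partial functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that four identities characterize the algebras of partial functions under the update operation. Two of them are instances of the set-theoretic Yang-Baxter equation.

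Our main result covers every finite signature consisting of the update and other pointwise selection operations. The representable algebras always form a finitely based variety, and they form a finitely based quasivariety when composition is added. In particular, we obtain finite axiomatizations for update with composition, both with and without override.
\end{abstract}

\section*{Introduction}

Partial functions are a basic model for the states of a program, and one would like to know which laws govern the operations that combine them. Two such operations occur throughout specification languages. The \emph{override} $x\lor y$ agrees with $x$ where $x$ is defined, and with $y$ elsewhere. The \emph{update} $x\up{y}$ has the domain of $x$, on which it agrees with $y$ where $y$ is defined, and with $x$ elsewhere. An algebra is called \emph{functional} if it is isomorphic to an algebra of partial functions. For each choice of operations, the problem is to axiomatize the functional algebras, by finitely many laws if possible.

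For override and update this study was begun by Berendsen, Jansen, Schmaltz and Vaandrager \cite{BJSV}. Cvetko-Vah, Leech and Spinks \cite{CLS} connected it with skew lattices, where override and domain restriction had been treated by Leech \cite{L92}. Jackson and Stokes \cite{JS1} solved the main problem of \cite{BJSV} by giving finitely many identities for override together with update; see \cite{LN} for a recent categorical treatment. Override alone has no finite axiomatization, by a theorem of Margolis, Saliola and Steinberg \cite{MSS}. In \cite{JS2}, Jackson and Stokes found finite axiomatizations for many further signatures, with and without composition, all of which have domain restriction as a term operation.

Among the signatures formed from override, update and composition, these results leave open three that contain the update: update alone, update with composition, and all three operations together. To our knowledge, none of them has been axiomatized. Domain restriction is not a term operation in any of them. In the first two there is no union of domains either, so the usual filters and ideals are not available.

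Our approach comes from the Yang-Baxter equation. Cvetko-Vah and Verwimp \cite[Section 3]{CV} proved that the lower update of any skew lattice yields an idempotent solution $r(x,y)=(x\up{y},y)$, because it satisfies
\[
(x\up{y})\up{y\up{z}}=x\up{y\up{z}}.
\]
Their proof identifies an element by two pieces of data, namely its coset and an element comparable with it.

In this paper we run that argument in the opposite direction. We take the identity as an axiom and recover the two pieces of data from it, without any ambient skew lattice. An element $w$ is determined by $w\up{y}$, which replaces the coset, and by $y\up{w}$, which replaces the comparable element. The resulting direct decompositions supply the points of a representation.

Section 1 collects the background. In Section 2 we settle the case of update alone.

\begin{thmA}
An algebra with one binary operation is isomorphic to an algebra of partial functions under update if and only if it satisfies
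\begin{gather*}
x\up{y}\up{x}=x,\qquad x\up{y}\up{y\up{z}}=x\up{y\up{z}},\\
x\up{y}\up{z}=x\up{z}\up{y\up{z}},\qquad
x\up{w}\up{y\up{z}\up{x}}=x\up{w}\up{y\up{x}}.
\end{gather*}
\end{thmA}

The remaining sections prove our main result. A \emph{selection} is an operation which, at each point, looks at which of its arguments are defined and accordingly returns one of them or nothing.

\begin{thmB}
Let $\Sigma$ be a finite set of selections that contains the update.
\begin{itemize}
\item[(i)] The functional $\Sigma$-algebras form a finitely based variety.
\item[(ii)] If composition is added to $\Sigma$, then the functional algebras form a finitely based quasivariety.
\end{itemize}
\end{thmB}

Part (i) is proved in Section 3. In Section 4 we give explicit axioms for update with composition, with and without override, and show that identities alone do not suffice. Section 5 completes the proof of part (ii) and ends with an overview.

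\section{Preliminaries}

\subsection{Skew lattices and solutions}

A \emph{skew lattice} has two associative and idempotent operations $\land$ and $\lor$ such that
\[
x\land(x\lor y)=x\lor(x\land y)=(y\lor x)\land x=(y\land x)\lor x=x.
\]
It is \emph{right handed} if $x\land y\land x=y\land x$, \emph{left handed} if $x\land y\land x=x\land y$, and \emph{strongly distributive} if $\land$ distributes over $\lor$ on both sides. Every skew lattice embeds in the product of a left handed and a right handed homomorphic image \cite{L89}. The \emph{lower update} of \cite{CLS} is
\[
x\up{y}=(y\land x\land y)\lor x\lor(y\land x\land y).
\]
We write $x\up{y}\up{z}$ for $(x\up{y})\up{z}$. A \emph{solution} of the Yang-Baxter equation on a set $A$ is a map $r:A\times A\to A\times A$ with
\[
(r\times\id)(\id\times r)(r\times\id)=(\id\times r)(r\times\id)(\id\times r).
\]

\subsection{Algebras of partial functions}

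For a set $Y$, let $Y_\bot=Y\cup\{\bot\}$, where the new element $\bot$ means ``undefined''. The set $\PP(X,Y)$ of partial functions from $X$ to $Y$ is the set of maps $X\to Y_\bot$.

An $n$-ary \emph{selection} $f$, with $n\geq1$, is given by a choice of $c(D)\in D\cup\{0\}$ for every $D\subseteq\{1,\dots,n\}$. It acts on $Y_\bot$ by
\[
f(y_1,\dots,y_n)=y_{c(D)},\qquad\text{where } D=\{i\mid y_i\neq\bot\}\text{ and }y_0=\bot,
\]
and it acts pointwise on $\PP(X,Y)$. Override and update are selections. So are the \emph{domain restriction} $x\land y=y|_{\dom x}$, the restriction of $x$ to the complement of $\dom y$, and the constant operation $0$ whose value is the empty function. On $Y_\bot$ the update is
\[
x\up{y}=\begin{cases} y&\text{if }x\neq\bot\text{ and }y\neq\bot,\\ x&\text{otherwise.}\end{cases}
\]

The algebra $(\PP(X,Y),\land,\lor)$ is a right handed, strongly distributive skew lattice whose lower update is the update of functions. Conversely, every right handed, strongly distributive skew lattice embeds in an algebra of this form \cite{L92}.

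Throughout, $\Sigma$ is a finite set of selections containing the update. A $\Sigma$-algebra $A$ is functional if it embeds in some $\PP(X,Y)$. A \emph{point} of $A$ is a $\Sigma$-homomorphism $A\to Y_\bot$ for some $Y$. Thus $A$ is functional if and only if its points separate its elements. We will use the following observation several times.

\begin{lemma}\label{lem:two}
Let $p,q\in Y_\bot$. If $w\up{p}=w\up{q}$ holds for two distinct elements $w\in Y$, then $p=q$.
\end{lemma}

\begin{proof}
The map $w\mapsto w\up{p}$ on $Y$ is the identity if $p=\bot$, and is constant with value $p$ otherwise.
\end{proof}

\subsection{Two-element algebras}

Let $\BB$ be the $\Sigma$-algebra $\{1\}_\bot$, in which we write $0$ for $\bot$. It records how the operations act on domains, and each of its operations sends $(0,\dots,0)$ to $0$. A \emph{character} is a point with values in $\BB$. We need the following classical facts.

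\begin{theorem}\label{th:post}
The algebras embeddable in direct powers of $\BB$ form a finitely based variety. Moreover, at least one of the following holds in $\BB$:
\begin{itemize}
\item[(a)] every operation is a projection or the constant $0$;
\item[(b)] $\max(x,y)$ is a term operation;
\item[(c)] $\min(x,y)$ is a term operation;
\item[(d)] the majority function is a term operation, and $x\mapsto1-x$ is an automorphism;
\item[(e)] every operation is linear over $\FF$, and $x+y+z$ is a term operation.
\end{itemize}
\end{theorem}

The list is read off from Post's classification of clones \cite{Post}, and Lyndon \cite{Lyn} proved that $\BB$ has a finite basis of identities. It remains to recall why $\BB$ is the only subdirectly irreducible algebra in its variety. By Post's classification there are two possibilities. The first is that $\BB$ is term equivalent to a set, a semilattice or an affine space over $\FF$, possibly with the constant $0$; for these the assertion is standard. Otherwise the majority function, $\min(x,\max(y,z))$ or $\max(x,\min(y,z))$ is a term operation. Then the variety is congruence distributive, and J\'onsson's Lemma \cite[Section IV.6]{BS} applies.

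\section{Update algebras}

An \emph{update algebra} is a set $A$ with a binary operation satisfying
\begin{align}
x\up{y}\up{x}&=x,\tag{U1}\label{U1}\\
x\up{y}\up{y\up{z}}&=x\up{y\up{z}},\tag{U2}\label{U2}\\
x\up{y}\up{z}&=x\up{z}\up{y\up{z}},\tag{U3}\label{U3}\\
x\up{w}\up{y\up{z}\up{x}}&=x\up{w}\up{y\up{x}}.\tag{U4}\label{U4}
\end{align}
Expanding the Yang-Baxter equation shows that \eqref{U3} holds if and only if $(x,y)\mapsto(y,x\up{y})$ is a solution. Likewise, $(x,y)\mapsto(x\up{y},y)$ is a solution if and only if \eqref{U2} and $x\up{y}\up{y}=x\up{y}$ hold. The last identity follows from \eqref{U1} and \eqref{U2}, by the proof of the next lemma.

Write $x\sim y$ if $x\up{y}=y$ and $y\up{x}=x$. For partial functions this means that $\dom x=\dom y$.

\begin{lemma}\label{lem:basic}
The following hold in every update algebra.
\begin{itemize}
\item[(i)] If $y\sim y'$, then $x\up{y}\up{y'}=x\up{y'}$.
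\item[(ii)] $x\sim x\up{y}$, $x\up{x}=x$ and $x\up{y\up{x}}=x$.
\item[(iii)] The relation $\sim$ is an equivalence relation.
\item[(iv)] If $u\sim v$ and $y\sim y'$, then $u\up{y'\up{v}}=u\up{y\up{v}}$.
\item[(v)] If $u\sim v$ and $y\sim y'$, then $u\up{y'}=u\up{y\up{v\up{y'}}}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Take $z=y'$ in \eqref{U2}.

(ii) Using \eqref{U1} twice gives $x\up{x\up{y}}=x\up{y}\up{x}\up{x\up{y}}=x\up{y}$. Together with \eqref{U1}, this says that $x\sim x\up{y}$. Hence (i) and \eqref{U1} give $x\up{x}=x\up{x\up{y}}\up{x}=x$. By \eqref{U3} we then have $x\up{y\up{x}}=x\up{x}\up{y\up{x}}=x\up{y}\up{x}=x$.

(iii) Only transitivity remains. If $x\sim y\sim z$, then (i) gives $x\up{z}=x\up{y}\up{z}=y\up{z}=z$. Similarly $z\up{x}=x$.

(iv) Take $x=v$, $w=u$ and $z=y'$ in \eqref{U4}.

(v) By (ii) we have $y'=y'\up{v\up{y'}}$ and $u\sim v\up{y'}$, so (iv) applies.
\end{proof}

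By a \emph{class} we mean a class of $\sim$. For $y\in A$ and $u\sim v$, put
\[
\tau_y(u,v)=u\up{y\up{v}}.
\]
For functions, this is $v$ on $\dom y$ and $u$ outside $\dom y$. By Lemma \ref{lem:basic}, $\tau_y$ is an idempotent binary operation on each class, and it depends only on the class of $y$. Moreover,
\begin{equation}\label{eq:expand}
x\up{y\up{z}}=\tau_y\bigl(x,\tau_z(x\up{y},x\up{z})\bigr).
\end{equation}
Indeed, Lemma \ref{lem:basic}(ii) and \eqref{U3} give $\tau_z(x\up{y},x\up{z})=x\up{y}\up{z}=x\up{z}\up{y\up{z}}$. So \eqref{eq:expand} is Lemma \ref{lem:basic}(v) with $u=x$, $v=x\up{z}$ and $y'=y\up{z}$.

We regard a class $C$ as an algebra with the operations $\tau_y$, $y\in A$. Define equivalence relations on $C$ by
\[
u\mathrel{\alpha_y}v\ \text{ iff }\ y\up{u}=y\up{v},\qquad
u\mathrel{\beta_y}v\ \text{ iff }\ u\up{y}=v\up{y}.
\]
The next lemma is our substitute for the coset argument of \cite{CV}.

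\begin{lemma}\label{lem:coset}
Let $u,v\in C$ and $y\in A$. Then $\tau_y(u,v)$ is the unique $w\in C$ such that $w\mathrel{\beta_y}u$ and $w\mathrel{\alpha_y}v$. The relations $\alpha_y$ and $\beta_y$ are congruences of $C$, and $\tau_y:C\times C\to C$ is a homomorphism.
\end{lemma}

\begin{proof}
Lemma \ref{lem:basic}(i) gives $u\up{y\up{v}}\up{y}=u\up{y}$. Part (v) of that lemma, applied to the pairs $y\sim y$ and $u\sim v$, gives $y\up{u\up{y\up{v}}}=y\up{v}$. So $\tau_y(u,v)$ has the required properties. For uniqueness, Lemma \ref{lem:basic}(ii) and \eqref{U2} give
\[
w=w\up{y\up{w}}=w\up{y}\up{y\up{w}},
\]
so that $w$ is determined by $w\up{y}$ and $y\up{w}$.

By \eqref{U3}, $\tau_z(u,v)\up{y}=u\up{y}\up{z\up{y}\up{v\up{y}}}$. Hence $\beta_y$ is a congruence. By \eqref{eq:expand}, the element $y\up{p\up{q}}$ is determined by $y\up{p}$, $y\up{q}$ and the classes of $p$ and $q$. Applying this twice shows that, for fixed $z$, the element $y\up{u\up{z\up{v}}}$ is determined by $y\up{u}$ and $y\up{v}$. Hence $\alpha_y$ is a congruence.

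It follows that $\tau_z(\tau_y(u,v),\tau_y(u',v'))$ is $\beta_y$-related to $\tau_z(u,u')$ and $\alpha_y$-related to $\tau_z(v,v')$. By uniqueness, it equals $\tau_y(\tau_z(u,u'),\tau_z(v,v'))$.
\end{proof}

Thus every class carries commuting direct decompositions $C\cong C/\alpha_y\times C/\beta_y$. The passage from such decompositions to points follows the familiar construction of stalks for a set acted on by a Boolean ring; compare \cite{Ber}.

\begin{proposition}\label{prop:point}
Let $u$ and $v$ be distinct elements of a class $C$. There is a subset $\Lambda\subseteq A$ with the following property. Let $\theta$ be the equivalence relation on $C$ generated by the $\alpha_y$ with $y\in\Lambda$ and the $\beta_y$ with $y\notin\Lambda$. Then
\[
h:A\to(C/\theta)_\bot,\qquad
h(y)=\begin{cases}u\up{y}/\theta&\text{if }y\in\Lambda,\\ \bot&\text{otherwise,}\end{cases}
\]
preserves the update, and $h(u)$, $h(v)$ and $\bot$ are pairwise distinct.
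\end{proposition}

\begin{proof}
By Zorn's Lemma, $C$ has a congruence $\mu$ that is maximal subject to $(u,v)\notin\mu$. We claim that, for every $y$, it contains $\alpha_y$ or $\beta_y$.

By Lemma \ref{lem:coset}, the maps $p\mapsto\tau_y(u,p)$ and $p\mapsto\tau_y(p,u)$ are endomorphisms of $C$. Let $\mu_1$ and $\mu_2$ be the inverse images of $\mu$ under these maps. They are congruences, with $\mu\cup\alpha_y\subseteq\mu_1$ and $\mu\cup\beta_y\subseteq\mu_2$. Since
\[
p=\tau_y\bigl(\tau_y(p,u),\tau_y(u,p)\bigr),
\]
we have $\mu_1\cap\mu_2=\mu$. So one of them omits $(u,v)$, and it equals $\mu$ by maximality. This proves the claim.

Put $\Lambda=\{y\mid\alpha_y\subseteq\mu\}$. Then $\theta\subseteq\mu$, and so $(u,v)\notin\theta$. For $p,q\in C$,
\begin{equation}\label{eq:proj}
\tau_y(p,q)\mathrel{\theta}q\ \text{ if }y\in\Lambda,\qquad
\tau_y(p,q)\mathrel{\theta}p\ \text{ if }y\notin\Lambda.
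\end{equation}
In particular, $y\in\Lambda$ if and only if $\tau_y(u,v)\mathrel{\theta}v$. Therefore $\Lambda$ is a union of classes.

If $y\notin\Lambda$, then $h(y\up{z})=\bot$. If $y\in\Lambda$, then \eqref{eq:expand} and \eqref{eq:proj} show that $u\up{y\up{z}}$ is $\theta$-related to $u\up{z}$ when $z\in\Lambda$, and to $u\up{y}$ when $z\notin\Lambda$. In all cases, $h(y\up{z})=h(y)\up{h(z)}$.

Finally, if $y\in C$, then $\alpha_y$ is the equality relation. So $y\in\Lambda$ and $h(y)=y/\theta$. This applies to $u$ and $v$.
\end{proof}

\begin{proof}[Proof of Theorem A]
We first check \eqref{U1}--\eqref{U4} in $Y_\bot$. If $x=\bot$, all sides equal $\bot$. Let $x\neq\bot$. Then \eqref{U1} is clear, and \eqref{U4} holds because $y\up{z}\up{x}=y\up{x}$. Both sides of \eqref{U2} equal $x$ if $y=\bot$, and $y\up{z}$ otherwise. Both sides of \eqref{U3} equal $x\up{y}$ if $z=\bot$, and $z$ otherwise.

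Conversely, let $u\neq v$ in an update algebra. If $u\sim v$, they are separated by the point from Proposition \ref{prop:point}. If not, the characteristic function of the class of $u$ separates them. It is a character because $x\up{y}\sim x$.
\end{proof}

\begin{corollary}
A binary algebra embeds in a strongly distributive skew lattice under the lower update if and only if it is an update algebra.
\end{corollary}

\begin{proof}
Every update algebra embeds in some $\PP(X,Y)$. Conversely, \eqref{U1}--\eqref{U4} hold in right handed, strongly distributive skew lattices, since these embed in algebras of partial functions. Reversing both $\land$ and $\lor$ exchanges the two kinds of handedness and leaves the lower update unchanged. So the identities hold in the left handed case too, and hence in general.
\end{proof}

The two Yang-Baxter identities and \eqref{U1} do not suffice by themselves.

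\begin{example}
On $\FF^3$ define
\[
(f,i,k)\up{(g,j,l)}=\begin{cases}(g,j,l)&\text{if }k=l,\\ (g+ij,i,k)&\text{if }k\neq l.\end{cases}
\]
The identities \eqref{U1} and \eqref{U2} are immediate. For \eqref{U3}, note that two of $x,y,z$ have the same last coordinate. Both sides equal $y\up{z}$, $x\up{z}$ or $z$, according as this pair is $\{x,y\}$, $\{y,z\}$ or $\{x,z\}$. However, \eqref{U4} fails for $x=(0,0,0)$, $w=(0,1,0)$, $y=(0,0,1)$ and $z=(0,1,1)$. Its two sides are then $(1,1,0)$ and $(0,1,0)$.
\end{example}

\section{Update with further operations}

When a selection is used to update an element, it can be eliminated.

\begin{lemma}\label{lem:term}
For every selection $f$ there is a term $t_f$, involving only the update, such that every $Y_\bot$ satisfies
\begin{equation}\tag{S1}\label{S1}
w\up{f(x_1,\dots,x_n)}=t_f(w,x_1,\dots,x_n).
\end{equation}
\end{lemma}

\begin{proof}
We define terms $t_{k,D}$, for $D\subseteq\{1,\dots,k\}$, by downward induction on $k$. Let $t_{n,D}$ be $w$ if $c(D)=0$, and $w\up{x_{c(D)}}$ otherwise. Put
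\[
t_{k-1,D}=t_{k,D}\up{x_k\up{t_{k,D\cup\{k\}}}}.
\]
If $w=\bot$, all these terms have value $\bot$. Otherwise none has, and $t_{k-1,D}$ equals $t_{k,D\cup\{k\}}$ or $t_{k,D}$ according as $x_k\neq\bot$ or $x_k=\bot$. So we may take $t_f=t_{0,\emptyset}$.
\end{proof}

\begin{lemma}\label{lem:auto}
Let $A$ be a $\Sigma$-algebra satisfying \eqref{U1}--\eqref{U4}, and \eqref{S1} for all $f\in\Sigma$. Then the map $h$ of Proposition \ref{prop:point} is a $\Sigma$-homomorphism.
\end{lemma}

\begin{proof}
Since $h$ preserves $t_f$, the identity \eqref{S1} gives
\[
h(w)\up{h(f(x_1,\dots,x_n))}=h(w)\up{f(h(x_1),\dots,h(x_n))}.
\]
Take $w=u$ and $w=v$, and apply Lemma \ref{lem:two}.
\end{proof}

\begin{proof}[Proof of Theorem B(i)]
Fix a finite basis of identities of $\BB$. Consider the laws \eqref{U1}--\eqref{U4}, the laws \eqref{S1} for $f\in\Sigma$, and
\begin{align}
f(x_1\up{y_1},\dots,x_n\up{y_n})&\sim f(x_1,\dots,x_n)&&\text{for }f\in\Sigma,\tag{S2}\label{S2}\\
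p&\sim q&&\text{for $p=q$ in the basis.}\tag{S3}\label{S3}
\end{align}
Each occurrence of $\sim$ abbreviates two identities, and all these laws hold for partial functions.

Let $A$ satisfy them. By \eqref{S2}, $\sim$ is a congruence. By \eqref{S3} and Theorem \ref{th:post}, $A/{\sim}$ embeds in a power of $\BB$. Hence characters separate elements of different classes. Distinct elements of the same class are separated by a point, by Proposition \ref{prop:point} and Lemma \ref{lem:auto}.
\end{proof}

For override one may take $w\up{x\lor y}=w\up{y}\up{x}$ as \eqref{S1}. We thus recover the finite basis theorem of \cite{JS1}.

\section{Composition}

Let $\Sigma_c$ consist of $\Sigma$ and the composition $x\cdot s$, meaning ``first $x$, then $s$''. The update binds more strongly than composition. A $\Sigma_c$-algebra is functional if it embeds in some $\PP(X,X)$. Points and characters still refer to the $\Sigma$-reduct.

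\subsection{Compatible points}

Call a $\Sigma_c$-algebra \emph{basic} if its $\Sigma$-reduct is functional and it satisfies
\begin{align}
(x\cdot y)\cdot z&=x\cdot(y\cdot z),\tag{C1}\label{C1}\\
x\cdot f(y_1,\dots,y_n)&=f(x\cdot y_1,\dots,x\cdot y_n)\quad\text{for }f\in\Sigma,\tag{C2}\label{C2}\\
w\up{x\cdot s}\up{x}&=w\up{x},\tag{C3}\label{C3}\\
x\up{y\up{w\up{x\up{y}\cdot s}}}&=x\up{y\up{w\up{y\cdot s}}},\tag{C4}\label{C4}\\
w\up{x\up{y}\cdot s}\up{y}&=w\up{x\cdot s}\up{y}.\tag{C5}\label{C5}
\end{align}
By Theorem B(i), the basic algebras form a finitely based variety. It contains the functional algebras. Indeed, \eqref{C1} and \eqref{C2} are clear, and \eqref{C3} holds because $\dom(x\cdot s)\subseteq\dom x$. The last two laws hold because $x\up{y}$ equals $y$ on $\dom x\cap\dom y$ and equals $x$ outside $\dom y$.

A point $h$ is \emph{compatible} if, for all $x,y,s$,
\begin{equation}\label{eq:compat}
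h(x)=\bot\ \Longrightarrow\ h(x\cdot s)=\bot,\qquad
h(x)=h(y)\ \Longrightarrow\ h(x\cdot s)=h(y\cdot s).
\end{equation}
Write $a\approx b$ if $h(a)=h(b)$ for every compatible point $h$. This relation is preserved by the operations of $\Sigma$ and by composition on the right. The next lemma is a form of Schein's method of determinative pairs \cite{Sch}.

\begin{lemma}\label{lem:cayley}
A basic algebra on which $\approx$ is the equality relation is functional.
\end{lemma}

\begin{proof}
For a compatible point $h$, let $X_h$ consist of $h(A)\setminus\{\bot\}$ and a new element $*$. Let $s\in A$ act on $X_h$ by $*\mapsto h(s)$ and $h(x)\mapsto h(x\cdot s)$. By \eqref{eq:compat} and \eqref{C1}, this is a well-defined action by partial functions. By \eqref{C2}, it preserves the operations of $\Sigma$. The disjoint union of these actions, over a separating set of compatible points, is faithful.
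\end{proof}

\begin{proposition}\label{prop:compatible}
In a basic algebra, $a\sim b$ and $a\approx b$ together imply $a=b$.
\end{proposition}

\begin{proof}
It suffices to show that the point $h$ of Proposition \ref{prop:point} is compatible. Apply $h$ to \eqref{C3}--\eqref{C5}, with $w=u$ and with $w=v$. By Lemma \ref{lem:two},
\begin{align}
h(x\cdot s)&=\bot&&\text{if }x\notin\Lambda,\label{eq:h1}\\
h(x\up{y}\cdot s)&=h(y\cdot s)&&\text{if }x,y\in\Lambda,\label{eq:h2}\\
h(x\up{y}\cdot s)&=h(x\cdot s)&&\text{if }y\notin\Lambda.\label{eq:h3}
\end{align}
Fix $s$, and let $p\in C\subseteq\Lambda$. By \eqref{eq:h2} and \eqref{eq:h3}, the value $h(p\cdot s)$ is determined by $y\up{p}$ if $y\in\Lambda$, and by $p\up{y}$ if $y\notin\Lambda$. So the map $p\mapsto h(p\cdot s)$ is constant on each $\theta$-class.

If $h(x)=h(y)\neq\bot$, then $u\up{x}\mathrel{\theta}u\up{y}$, and \eqref{eq:h2} gives
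\[
h(x\cdot s)=h(u\up{x}\cdot s)=h(u\up{y}\cdot s)=h(y\cdot s).
\]
Together with \eqref{eq:h1}, this proves \eqref{eq:compat}.
\end{proof}

Let $T(a,b;z_1,\dots,z_k)$ denote the system of equations
\[
a\up{z_i}\up{b}=a,\qquad b\up{z_i}\up{a}=b\qquad(1\leq i\leq k).
\]
For partial functions it says two things. Where $a$ and $b$ are both defined, they agree. Where exactly one of them is defined, each $z_i$ is undefined or has the same value as that one.

\begin{corollary}\label{cor:twins}
Let $a\approx b$ be distinct elements of a basic algebra. Then $a\not\sim b$, and $T(a,b;z)$ holds for every $z$.
\end{corollary}

\begin{proof}
We have $a\up{z}\up{b}\sim a$ and $a\up{z}\up{b}\approx a\up{z}\up{a}=a$, and likewise with $a$ and $b$ exchanged. Both assertions now follow from Proposition \ref{prop:compatible}.
\end{proof}

To prove Theorem B(ii), we go through the five cases of Theorem \ref{th:post}. In each case we add finitely many laws that hold for partial functions. We then suppose that $a\approx b$ are distinct and construct a compatible character separating them. This is a contradiction, so Lemma \ref{lem:cayley} applies.

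\subsection{Update and composition}

We begin with case (a), which includes the signature of update and composition. Put
\[
\pi_{t,s}(x)=(x\up{t}\cdot s)\up{x}.
\]
For functions, $\pi_{t,s}(x)$ is the restriction of $x$ to those $p$ for which $s$ is defined at $x\up{t}(p)$. It follows that functional algebras satisfy
\begin{gather}
\pi_{t,s}\pi_{t,s}(x)=\pi_{t,s}(x),\qquad
\pi_{t,s}\pi_{t',s'}(x)=\pi_{t',s'}\pi_{t,s}(x),\label{eq:pi}\\
T(a,b;u,t),\ \ \pi_{u,s}(a)=\pi_{u,s}(b)\ \Longrightarrow\ \pi_{t,s}(a)=\pi_{t,s}(b).\label{eq:Qa}
\end{gather}
To check \eqref{eq:Qa}, note that $a$ and $b$ can differ only where exactly one of them is defined. There $a\up{u}$ agrees with $a\up{t}$, and $b\up{u}$ agrees with $b\up{t}$.

\begin{theorem}\label{th:a}
In case (a), a $\Sigma_c$-algebra is functional if and only if it is basic and satisfies \eqref{eq:pi} and \eqref{eq:Qa}, as well as $0\cdot s=0$ if the constant $0$ is a $\Sigma$-term.
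\end{theorem}

\begin{proof}
Let $A$ satisfy these laws, and suppose that $a\approx b$ are distinct. For $G\subseteq A$, let $\Pi_G$ be the monoid of maps generated by the $\pi_{t,s}$ with $t\in A$ and $s\in G$. By \eqref{eq:pi}, the elements of $\Pi_A$ are commuting idempotents. They also preserve $\approx$. By Zorn's Lemma, choose $G$ maximal subject to
\begin{equation}\label{eq:G}
\pi(a)\neq\pi(b)\quad\text{for all }\pi\in\Pi_G.
\end{equation}
Write $x\equiv y$ if $\pi(x)\sim\rho(y)$ for some $\pi,\rho\in\Pi_G$. The proof has four steps.

(1) We claim that $\equiv$ is an equivalence relation. If $x\sim y$, then $y\up{x\up{t}}=x\up{t}$, and therefore
\begin{equation}\label{eq:transfer}
\pi_{x\up{t},s}(y)=(x\up{t}\cdot s)\up{y}\sim x\up{t}\cdot s\sim\pi_{t,s}(x).
\end{equation}
By induction, for $x\sim y$ and $\pi\in\Pi_G$ there is $\pi'\in\Pi_G$ with $\pi(x)\sim\pi'(y)$. Now let $\pi(x)\sim\rho(y)$ and $\sigma(y)\sim\kappa(z)$. For suitable $\sigma',\rho'\in\Pi_G$ we get
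\[
\sigma'\pi(x)\sim\sigma\rho(y)=\rho\sigma(y)\sim\rho'\kappa(z).
\]
This proves transitivity, and hence the claim. Clearly $\equiv$ contains $\sim$. Since $x\cdot s\sim\pi_{x,s}(x)$, we also have $x\cdot s\equiv x$ for $s\in G$.

(2) We claim that $a\not\equiv b$. Suppose that $\pi(a)\sim\rho(b)$ with $\pi,\rho\in\Pi_G$, and let $h$ be a compatible point. By \eqref{eq:compat}, $h(\pi_{t,s}(x))$ is always $h(x)$ or $\bot$. So each of $h(\pi(a))$ and $h(\rho(b))$ is either $h(a)=h(b)$ or $\bot$. As $\pi(a)\sim\rho(b)$, one of them is $\bot$ only if both are. Thus $\pi(a)\approx\rho(b)$, and Proposition \ref{prop:compatible} gives $\pi(a)=\rho(b)$. Then
\[
\pi\rho(a)=\rho\rho(b)=\rho(b)=\pi(a)=\pi\pi(a)=\pi\rho(b),
\]
contrary to \eqref{eq:G}.

(3) Let $N=\{x\cdot s\mid x\in A,\ s\notin G\}$. We claim that the $\equiv$-classes of $a$ and $b$ do not both meet $N$.

Call $x$ \emph{$s$-fixed} if $\pi_{t,s}(x)=x$ for some $t$. This property is preserved by $\Pi_A$. It is also preserved by $\sim$: if $\pi_{t,s}(x)=x\sim y$, then $x\up{t}\cdot s\sim y$, and \eqref{eq:transfer} gives $\pi_{x\up{t},s}(y)=y$. In particular, $x\cdot s$ is $s$-fixed, because $x\cdot s\sim\pi_{x,s}(x)$.

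Suppose that $a\equiv x\cdot s$ and $b\equiv x'\cdot s'$ with $s,s'\notin G$. Then some element of $\Pi_G$ sends $a$ to an $s$-fixed element, and another sends $b$ to an $s'$-fixed element. By the maximality of $G$, each of $\Pi_{G\cup\{s\}}$ and $\Pi_{G\cup\{s'\}}$ contains a map that identifies $a$ and $b$. Let $\pi$ be the product of the factors from $\Pi_G$ in these four maps, and put $a'=\pi(a)$ and $b'=\pi(b)$. Then $a'\neq b'$, $a'\approx b'$, and
\[
\pi_{t,s}(a')=a',\quad \pi_{t',s'}(b')=b',\quad \rho(a')=\rho(b'),\quad \rho'(a')=\rho'(b')
\]
for some $t,t'\in A$, $\rho\in\Pi_{\{s\}}$ and $\rho'\in\Pi_{\{s'\}}$.

Write $\rho=\pi_{u,s}\rho_1$. Since $\rho_1(a')\approx\rho_1(b')$, Corollary \ref{cor:twins} and \eqref{eq:Qa} give $\pi_{t,s}\rho_1(a')=\pi_{t,s}\rho_1(b')$; this is trivial if $\rho_1(a')=\rho_1(b')$. The factors commute, so we can replace each factor of $\rho$ by $\pi_{t,s}$ in turn. We obtain $a'=\pi_{t,s}(a')=\pi_{t,s}(b')$. In the same way, $b'=\pi_{t',s'}(a')$. Hence
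\[
b'=\pi_{t',s'}\pi_{t,s}(b')=\pi_{t,s}\pi_{t',s'}(b')=\pi_{t,s}(b')=a'.
\]
This contradiction proves the claim.

(4) Let $F$ be one of the two $\equiv$-classes that misses $N$. If $0$ is a $\Sigma$-term, we can also arrange that $0\notin F$. Indeed, if $G\neq A$ then $0\in N$, and if $G=A$ then either class may be chosen. As $F$ is a union of $\sim$-classes and we are in case (a), its characteristic function $\chi$ is a character. We have $\chi(x\cdot s)=\chi(x)$ for $s\in G$, and $\chi(x\cdot s)=0$ for $s\notin G$. So $\chi$ is compatible, and it separates $a$ and $b$ by (2).
\end{proof}

The implication \eqref{eq:Qa} cannot be replaced by identities.

\begin{example}\label{ex:a}
On the set $\{p,q,1,2\}$, consider the empty function $0$ and
\begin{gather*}
a=\{p\mapsto1,\ q\mapsto1\},\qquad a'=\{p\mapsto2,\ q\mapsto1\},\\
b=\{p\mapsto1\},\qquad b'=\{p\mapsto2\},\qquad c=\{q\mapsto1\},\qquad s=\{1\mapsto1\}.
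\end{gather*}
These seven functions are closed under update and composition. For each of them we have $x\up{c}=x$, $c\up{x}=c$, $x\cdot c=0$ and $c\cdot x\in\{c,0\}$. Hence identifying $c$ with $0$, and nothing else, is a congruence. In the quotient, $T(a,b;b',b)$ holds and $\pi_{b',s}(a)=0=\pi_{b',s}(b)$. But $\pi_{b,s}(a)=a\neq b=\pi_{b,s}(b)$, so the quotient is not functional.
\end{example}

\subsection{Override, update and composition}

From now on we fix, for each basic algebra $A$, a representation of its $\Sigma$-reduct on a set $X$, and $\dom x$ refers to it. This representation need not respect composition. Each ultrafilter $\mathcal U$ on $X$ gives a character, which has value $1$ at $x$ if and only if $\dom x\in\mathcal U$.

In case (b), override is a $\Sigma$-term: if $g$ induces $\max$ on $\BB$, then $x\lor y=g(x,y)\up{y}\up{x}$. We write $x\preceq y$ for $\dom x\subseteq\dom y$, which is expressed by $y\lor x=y$. Functional algebras satisfy $x\cdot s\preceq x$ and
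\begin{equation}\label{eq:Qb}
T(a,b;x,y),\ \ b\preceq c,\ \ a\preceq c\lor y,\ \ a\preceq c\lor(x\cdot s)
\ \Longrightarrow\ a\preceq c\lor(y\cdot s).
\end{equation}
Indeed, on $\dom a\setminus\dom c$ the functions $x$ and $y$ are defined and equal, and $x\cdot s$ is defined.

\begin{theorem}\label{th:b}
In case (b), a $\Sigma_c$-algebra is functional if and only if it is basic and satisfies $x\cdot s\preceq x$ and \eqref{eq:Qb}.
\end{theorem}

\begin{proof}
Suppose that $a\approx b$ are distinct. By Corollary \ref{cor:twins} and symmetry, we may assume that $a\not\preceq b$. An \emph{ideal} is a subset closed under $\lor$ and closed downwards under $\preceq$. Let $I$ be an ideal that is maximal subject to $b\in I$ and $a\notin I$.

The sets $\dom a\setminus\dom c$, for $c\in I$, are non-empty and directed downwards. So they belong to an ultrafilter. Let $\chi$ be its character. Then $\chi^{-1}(0)$ is an ideal that contains $I$ and omits $a$, and hence it equals $I$.

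If $x\in I$, then $x\cdot s\in I$. Now let $y\notin I$ and $x\cdot s\notin I$. By maximality, there is $c\in I$ with $b\preceq c$, $a\preceq c\lor y$ and $a\preceq c\lor(x\cdot s)$. Corollary \ref{cor:twins} and \eqref{eq:Qb} give $a\preceq c\lor(y\cdot s)$, so $y\cdot s\notin I$. Thus $\chi$ is compatible and separates $a$ and $b$.
\end{proof}

\begin{example}\label{ex:b}
Let $s=\{1\mapsto1\}$ and $y=\{2\mapsto3\}$. The set $\{0,y,s,s\lor y\}$ is closed under override, update and composition, and identifying $s$ with $s\lor y$ is a congruence. In the quotient we have $y\preceq s=s\cdot s$ and $y\cdot s=0$. So \eqref{eq:Qb} fails for $a=y$, $b=c=0$ and $x=s$. Hence the functional algebras of this signature do not form a variety.
\end{example}

\section{More signatures with composition}

In this section we treat cases (c), (d) and (e) of Theorem \ref{th:post}.

\subsection{Signatures with domain restriction}

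In case (c), domain restriction is a $\Sigma$-term: if $g$ induces $\min$ on $\BB$, then $x\land y=g(x,y)\up{y}$. The relation $x\preceq y$ is now expressed by $y\land x=x$. Several signatures of this kind are axiomatized in \cite{JS2}, and we follow that paper in using filters. Functional algebras satisfy
\begin{equation}\label{eq:Qc}
T(a,b;x,y),\ \ c\preceq a\land y\land(x\cdot s),\ \ c\land(y\cdot s)\preceq b
\ \Longrightarrow\ c\preceq b.
\end{equation}
Indeed, at an element of $\dom c\setminus\dom b$ the functions $x$ and $y$ would agree, so $y\cdot s$ would be defined there.

\begin{proposition}\label{prop:c}
In case (c), a $\Sigma_c$-algebra is functional if and only if it is basic and satisfies $x\cdot s\preceq x$ and \eqref{eq:Qc}.
\end{proposition}

\begin{proof}
Suppose that $a\approx b$ and $a\not\preceq b$. A \emph{filter} is a subset closed under $\land$ and closed upwards under $\preceq$. Let $F$ be a filter that is maximal subject to $a\in F$ and $b\notin F$. The sets $\dom c\setminus\dom b$, for $c\in F$, belong to an ultrafilter. By maximality, its character $\chi$ has $\chi^{-1}(1)=F$.

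If $x\cdot s\in F$, then $x\in F$. Suppose that $y$ and $x\cdot s$ lie in $F$, but $y\cdot s$ does not. By maximality, $c\land(y\cdot s)\preceq b$ for some $c\in F$. We may assume that $c\preceq a\land y\land(x\cdot s)$. Corollary \ref{cor:twins} and \eqref{eq:Qc} then give $c\preceq b$, which is impossible. So $\chi$ is compatible and separates $a$ and $b$.
\end{proof}

\subsection{Self-dual signatures}

\begin{proposition}\label{prop:d}
In case (d), the functional $\Sigma_c$-algebras form a finitely based quasivariety.
\end{proposition}

\begin{proof}
Let $m$ be a $\Sigma$-term inducing the majority function on $\BB$. Let $z_1,\dots,z_8$ be the terms
\[
x,\quad y,\quad x\cdot s,\quad y\cdot s,\quad x',\quad y',\quad x'\cdot s',\quad y'\cdot s'.
\]
Call $\varepsilon\in\{0,1\}^8$ \emph{forbidden} if the assignment $z_i\mapsto\varepsilon_i$ violates \eqref{eq:compat} for $(x,y,s)$, and the assignment $z_i\mapsto1-\varepsilon_i$ violates it for $(x',y',s')$.

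Given $\varepsilon$, start with the pair of variables $(c,d)=(a,b)$. For $i=1,\dots,8$, replace $c$ by $m(c,d,z_i)$ if $\varepsilon_i=1$, and replace $d$ by $m(c,d,z_i)$ if $\varepsilon_i=0$. Denote the final pair of terms by $(c_\varepsilon,d_\varepsilon)$. By induction on $i$, a character separates $c_\varepsilon$ and $d_\varepsilon$ if and only if its values on $a,b,z_1,\dots,z_8$ form the tuple $(1,0,\varepsilon)$ or the complementary tuple. Consider the laws
\begin{equation}\label{eq:Qd}
T(a,b;x,y,x',y')\ \Longrightarrow\ c_\varepsilon\sim d_\varepsilon\qquad\text{for forbidden }\varepsilon.
\end{equation}
They hold for partial functions. Indeed, assume the premise, and let exactly one of $a,b$ be defined at $p$. Then those of $x,y,x',y'$ that are defined at $p$ agree there. So the character that records definedness at $p$ satisfies \eqref{eq:compat} for both triples, and it cannot separate $c_\varepsilon$ and $d_\varepsilon$.

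Now let $A$ be basic and satisfy \eqref{eq:Qd}, and suppose that $a\approx b$ are distinct. As $a\not\sim b$, some character $\chi$ separates them. Since $1-\chi$ is a character too, we may assume that $\chi(a)=1$. Neither $\chi$ nor $1-\chi$ is compatible, so they violate \eqref{eq:compat} for some triples $(x,y,s)$ and $(x',y',s')$, respectively. The tuple $\varepsilon=(\chi(z_i))_i$ is then forbidden, and $\chi$ separates $c_\varepsilon$ and $d_\varepsilon$. This contradicts Corollary \ref{cor:twins} and \eqref{eq:Qd}.
\end{proof}

\subsection{Linear signatures}

Assume case (e), and let $\ell$ be a $\Sigma$-term inducing $x+y+z$ on $\BB$. Write $\overline{x}\in\FF^X$ for the characteristic function of $\dom x$. A relation $\overline{t_1}+\dots+\overline{t_{2k}}=0$ between an even number of terms can be expressed by identities, using $\ell$ and $\sim$.

By a \emph{triple} we now mean $d=(x,x',s)$ with $x\sim x'$. For such a triple, an element $y$, and a second triple $d'=(z,z',r)$, put
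\begin{gather*}
\delta(d)=\overline{x\cdot s}+\overline{x'\cdot s},\qquad
\langle y,d\rangle=\overline{x\cdot s}+\overline{\tau_y(x,x')\cdot s},\\
\langle d',d\rangle=\langle z\cdot r,d\rangle+\langle z'\cdot r,d\rangle.
\end{gather*}
In $\PP(X,X)$ the last two expressions are the pointwise products $\overline{y}\,\delta(d)$ and $\delta(d')\delta(d)$. So functional algebras satisfy
\begin{equation}\label{eq:L1}
\begin{gathered}
\langle\ell(y_1,y_2,y_3),d\rangle=\langle y_1,d\rangle+\langle y_2,d\rangle+\langle y_3,d\rangle,\\
\langle d',d\rangle=\langle d,d'\rangle,\qquad \langle d,d\rangle=\delta(d).
\end{gathered}
\end{equation}
They also satisfy
\begin{gather}
\ell(x\up{y}\up{z},\,y\up{z},\,z)\cdot s\ \sim\ \ell(x\up{y}\up{z}\cdot s,\ y\up{z}\cdot s,\ z\cdot s),\label{eq:L2}\\
(x\cdot s)\up{x}\cdot s=x\cdot s,\qquad (x\cdot s)\up{x}\cdot r\sim(x\cdot r)\up{x}\cdot s.\label{eq:L3}
\end{gather}
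Here \eqref{eq:L2} holds because any two of $x\up{y}\up{z}$, $y\up{z}$ and $z$ agree where both are defined. The laws \eqref{eq:L3} hold because $(x\cdot s)\up{x}$ is the restriction of $x$ to $\dom(x\cdot s)$.

\begin{proposition}\label{prop:e}
In case (e), a $\Sigma_c$-algebra is functional if and only if it is basic and satisfies \eqref{eq:L1}--\eqref{eq:L3}, as well as $0\cdot s=0$ if the constant $0$ is a $\Sigma$-term.
\end{proposition}

\begin{proof}
Let $A$ satisfy these laws, and suppose that $a\approx b$ are distinct. The set $V=\{\overline{x}\mid x\in A\}$ is an affine subspace of $\FF^X$. Let $W$ be the linear span of all $\delta(d)$.

(1) We claim that $\overline{a}+\overline{b}\notin W$. For every triple $d=(x,x',s)$, the map $\overline{y}\mapsto\langle y,d\rangle$ is well defined on $V$, and it is affine by \eqref{eq:L1}. Proposition \ref{prop:compatible} gives $\tau_a(x,x')=\tau_b(x,x')$, so $\langle a,d\rangle=\langle b,d\rangle$. If $\overline{a}+\overline{b}=\sum_i\delta(d_i)$, it follows that $\sum_i\langle d_i,d_j\rangle=0$ for every $j$. When we sum over $j$, the terms with $i\neq j$ cancel in pairs. This leaves
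\[
0=\sum_i\langle d_i,d_i\rangle=\sum_i\delta(d_i)=\overline{a}+\overline{b},
\]
contrary to $a\not\sim b$.

(2) We claim that the maps $e_s(\overline{x}+W)=\overline{x\cdot s}+W$ are commuting, idempotent affine maps of $V/W$. By the definition of $W$, the rule $\overline{x}\mapsto\overline{x\cdot s}+W$ is well defined on $V$. It is affine by \eqref{eq:L2}. Its linear part sends $\delta(x,x',r)$ to $\delta(x,x',r\cdot s)+W$, and so vanishes on $W$. Hence $e_s$ is well defined. Since $(x\cdot s)\up{x}\sim x\cdot s$, the rest of the claim follows from \eqref{eq:L3}.

(3) Let $U$ be the vector space of translations of $V/W$, and let $v\in U$ be the image of $\overline{a}+\overline{b}$. By (1), $v\neq0$. The linear parts $e'_s$ of the $e_s$ generate a unital Boolean ring acting on $U$. Choose a maximal ideal $J$ of this ring containing the annihilator of $v$. Then $v\notin JU$. Otherwise, since finitely generated ideals of a Boolean ring are principal, we would have $jv=v$ for some $j\in J$, and hence $1-j\in J$.

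Choose a linear form $\lambda$ on $U$ with $\lambda(v)=1$ and $\lambda(JU)=0$. Let $\chi:V/W\to\FF$ be an affine map with linear part $\lambda$. If $e'_s\notin J$, then $1-e'_s\in J$, so $\chi e_s-\chi$ is constant. It vanishes on the image of $e_s$, and thus $\chi e_s=\chi$. If $e'_s\in J$, then $\chi e_s$ is constant. This constant is the same for all such $s$, because the maps $e_s$ commute.

After adding a constant to $\chi$, we may assume that this common value is $0$. If $0$ is a $\Sigma$-term, we normalize by $\chi(\overline{0}+W)=0$ instead, which has the same effect because $0\cdot s=0$. Then $x\mapsto\chi(\overline{x}+W)$ is a character. It is compatible, since each $\chi e_s$ is $\chi$ or $0$, and it separates $a$ and $b$.
\end{proof}

\begin{proof}[Proof of Theorem B(ii)]
The five cases of Theorem \ref{th:post} are covered by Theorems \ref{th:a} and \ref{th:b} and Propositions \ref{prop:c}, \ref{prop:d} and \ref{prop:e}. In each case the axioms are finitely many identities and quasi-identities.
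\end{proof}

\subsection{Overview}

The update cannot be omitted from either part of Theorem B.

\begin{remark}\label{rem:override}
The functional algebras for override alone form the quasivariety generated by the two-element left zero semigroup with an identity adjoined. This quasivariety is not finitely based \cite{MSS}; see also \cite{JS1}.

Adding composition does not change this. Given $(L,\lor)$, form $L^0$ by adjoining an identity element $0$ for $\lor$ and letting every composite be $0$. If $L$ is functional, it can be represented by non-empty functions between two disjoint sets. Hence $L^0$ is functional if and only if $L$ is. Every first-order sentence about $L^0$ translates into one about $L$. So a finite axiomatization for override with composition would give one for override alone.
\end{remark}

The table describes the class of functional algebras for each combination of override and update, where f.b.\ stands for finitely based. By Examples \ref{ex:a} and \ref{ex:b}, the last two classes in the right-hand column are not varieties.

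\begin{center}
\begin{tabular}{l|l|l}
 & without composition & with composition\\ \hline
override & not f.b.\ \cite{MSS} & not f.b.\ (Remark \ref{rem:override})\\
update & f.b.\ variety (Theorem A) & f.b.\ quasivariety (Theorem \ref{th:a})\\
both & f.b.\ variety \cite{JS1} & f.b.\ quasivariety (Theorem \ref{th:b})
\end{tabular}
\end{center}

\end{document}
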